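\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Normal numbers with normal reciprocals]{Normal numbers with normal reciprocals,\\ in linear time and in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mend\`es France asked for a real number that is simply normal to a given base together with its reciprocal. Becher and Madritsch constructed a number $x$ such that $x$ and $1/x$ are absolutely normal and continued fraction normal, at the cost of $O(n^4)$ operations for $n$ partial quotients. We give such a number $x$ that is computed in linear time on a random access machine, and for which every irrational element of the field $\Q(x)$ is absolutely normal. For a given base we also answer the question by an explicit infinite product.
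\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about a question of Mend\`es France, recorded in~\cite{Rivoal}: given an integer base $b$, exhibit a number $x$ such that $x$ and $1/x$ are simply normal to base $b$. Becher and Madritsch~\cite{BM} answered it with an algorithm. Their number and its reciprocal are absolutely normal and continued fraction normal, and its first $n$ partial quotients are obtained in $O(n^4)$ mathematical operations. We reduce the cost to the time needed to write the output, and we obtain absolute normality throughout the field generated by the number.

\begin{theorem}\label{thm:linear}
There is a transcendental number $x\in(0,1)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The numbers $x$ and $1/x$ are continued fraction normal.
\item For every non-constant $f\in\Q(X)$ the number $f(x)$ is absolutely normal. In particular, $x$ and $1/x$ are absolutely normal.
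\item The first $n$ partial quotients of $x$ and of $1/x$ are computable in time $O(n)$ on a random access machine with registers of $O(\log n)$ bits. For each $f$ as above and each base $b\geq2$, so are the first $n$ digits of $f(x)$ in base $b$.
\end{enumerate}
\end{theorem}

We deduce this from a bound for Turing machines. Up to a factor that grows as slowly as we please, the whole construction costs as much as one multiplication.

\begin{theorem}\label{thm:turing}
Let $0<\theta\leq1$ be such that a multitape Turing machine can multiply $n$-bit integers in time $O(M(n))$, where $M(n)=n(\log n)^\theta$. Let $\omega\colon\N\to\N$ be computable, non-decreasing and unbounded. Then there is a transcendental $x\in(0,1)$ satisfying {\rm(i)} and {\rm(ii)} for which each of the computations in {\rm(iii)} takes time $O(M(n)\omega(n))$ on a multitape Turing machine.
\end{theorem}

Harvey and van der Hoeven~\cite{HH} proved that one can take $\theta=1$, and the recent preprint~\cite{OpenAI} proves that one can take $\theta=1-2^{-182}$. We use the latter result only for the bound $O(n)$ in Theorem~\ref{thm:linear}. With~\cite{HH} alone that bound becomes $O(n\omega(n))$. If, as in~\cite{BM}, one counts mathematical operations, the bound $O(n)$ requires neither result; see the remark at the end of Section~\ref{sec:main}.

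The construction in~\cite{BM} builds on that of Becher and Yuhjtman~\cite{BY} of a number with both types of normality; see also Scheerer~\cite{Scheerer}. For absolute normality of a single number, Becher, Heiber and Slaman~\cite{BHS} obtained $n$ binary digits in time $O(n^2\omega(n))$, and Lutz and Mayordomo~\cite{LM} in time $n(\log n)^{O(1)}$. Manai~\cite{Manai} constructed a computable $x$ such that $P(x)$ is absolutely normal for all non-constant $P\in\Z[X]$, by a method that extends to other families of functions. His algorithm takes at least exponential time, and he asked whether such a number can be computed in polynomial time. Theorem~\ref{thm:turing} answers this question.

All these numbers, including ours, are defined through a search. In the original setting of one given base, a formula suffices. Let
\[
n_1=1,\qquad n_{k+1}=(k+2)!\,n_1n_2\cdots n_k-1,
\]
so that the sequence begins with $1,5,119,71399$.

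\begin{theorem}\label{thm:product}
For an integer $b\geq2$ let
\[
\xi_b=\prod_{k=1}^\infty\frac{b^{n_k}+1}{b^{n_k}-1}
\qquad\text{and}\qquad
\eta_b=\prod_{k=1}^\infty\left(1+b^{-n_k}\right).
\]
\begin{enumerate}[\rm(i)]
\item If $b\geq4$, then $\xi_b$ and $1/\xi_b$ are normal to base $b$. So is $P(\xi_b)$ for every non-constant $P\in\Q[X,1/X]$.
\item For every $b\geq2$, the number $1/\eta_b$ is normal to base $b$, while only $O(\log n)$ of the first $n$ digits of $\eta_b$ in base $b$ are non-zero.
\end{enumerate}
\end{theorem}

For the bases $2$ and $3$ one uses $\xi_4$ and $\xi_9$ in part (i). Normal numbers with a non-normal reciprocal are known to exist, by results on typical points of fractal measures such as~\cite{HS}. Part (ii) gives an explicit one. It is also a normal number with a deterministic reciprocal, as asked for by Bergelson and Downarowicz~\cite{BD}. As in the series of Stoneham and Korobov (see~\cite{BC}), normality in Theorem~\ref{thm:product} comes from growing prime powers in the denominators of rational approximations. Rings of normal numbers were constructed earlier by Wagner~\cite{Wagner} and by Kano and Shiokawa~\cite{KS}. The point here is that the ring contains the reciprocal of its generator.

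To prove Theorem~\ref{thm:turing} we fix in advance all but $O(\log n)$ of the first $n$ partial quotients, so that continued fraction normality is automatic. The remaining partial quotients are very large and are responsible for normality to integer bases. We select them by a mean square estimate for exponential sums, an idea that goes back to the constructions of Schmidt~\cite{Schmidt} and Levin~\cite{Levin}, and we add requirements slowly, as in~\cite{BHS}. Two things make the algorithm fast. First, each large partial quotient is taken from a list whose length grows arbitrarily slowly. Second, every member of the list is given by a short arithmetic formula, which can be evaluated directly in any base. Thus we never convert a long number from one base to another, and we never run Euclid's algorithm on one.

The constants in this construction are far too large for practical use. Also, Theorem~\ref{thm:product} concerns one base at a time: we have no closed formula for a number with the properties (i) and (ii) of Theorem~\ref{thm:linear}.

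\section{Normality and models of computation}

Our references are~\cite{Bugeaud,KN} for normal numbers and~\cite{DK} for continued fractions. We put $\N=\{1,2,\ldots\}$ and $e(y)=\exp(2\pi iy)$. The fractional part of $y$ is $\{y\}$, the $p$-adic valuation is $v_p$, and the length of a word $W$ is $|W|$.

\subsection{On continued fraction normality}

For a word $W=a_1\ldots a_n$ over $\N$, let $[W]=[0;a_1,\ldots,a_n]$. Let $q(W)$ be its denominator and $q'(W)$ the denominator of the preceding convergent. For the empty word these three numbers are $0$, $1$ and $0$. They can be read from the \emph{matrix of $W$}, which is the product of the matrices $\left(\begin{smallmatrix}0&1\\1&a_i\end{smallmatrix}\right)$. We use the standard facts
\begin{gather}
q(W)q(V)\leq q(WV)\leq 2q(W)q(V),\label{eq:q}\\
[0;a_1,\ldots,a_n,z]=[W]+\frac{(-1)^n}{q(W)^2\,\big(z+q'(W)/q(W)\big)}\qquad(z\geq1).\label{eq:tail}
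\end{gather}

Let $\mu(W)$ be the Gauss measure of the set of numbers in $(0,1)$ whose partial quotients begin with $W$. An irrational number is \emph{continued fraction normal} if each word $W$ has limiting frequency $\mu(W)$ in its sequence of partial quotients. For $0<x<1$ the expansion of $1/x$ is a shift of that of $x$, so $x$ and $1/x$ have this property simultaneously.

\subsection{On normality to integer bases}

The digits of a real number $y$ in base $b$ are $d_n(y)=\lfloor b\{b^ny\}\rfloor$ for $n\geq0$. The number $y$ is \emph{simply normal} to base $b$ if each of $0,\ldots,b-1$ has limiting frequency $1/b$ among them. It is \emph{normal} to base $b$ if $(b^ny)_{n\geq0}$ is uniformly distributed modulo~$1$, and \emph{absolutely normal} if this holds for all $b\geq2$. We recall three facts from~\cite[Chapter~4]{Bugeaud}. Simple normality to all bases implies absolute normality. Normality to base $b$ is equivalent to normality to base $b^2$. Multiplication by a non-zero rational preserves normality to base $b$ (Wall's theorem).

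\subsection{On the cost of computations}

Our Turing machines are deterministic and have finitely many tapes. Our random access machine has, on input $n$, registers of $O(\log n)$ bits, and it takes one unit of time for an arithmetic operation, a comparison or a memory access. Partial quotients are output in binary. The output is written one symbol at a time, so the bound $O(n)$ in Theorem~\ref{thm:linear} is optimal. From now on $\theta$, $M$ and $\omega$ are as in Theorem~\ref{thm:turing}.

\section{Definitions and Lemmas}

\subsection{Definitions}

The prescribed partial quotients are obtained by repeating short words of the following kind.

\begin{definition}[Good word]
For $i\in\N$, a word $U$ over $\N$ is $i$-good if
\begin{itemize}
\item[-] $|U|\geq i$ and $q(U)\leq4^{|U|}$;
\item[-] for every word $W$ of length at most $i$ over $\{1,\ldots,i\}$, the number of occurrences of $W$ in $U$ differs from $\mu(W)|U|$ by less than $|U|/i$.
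\end{itemize}
\end{definition}

Digits in integer bases are examined in windows of consecutive positions.

\begin{definition}[Discrepancy in a window]
For a real $y$, a base $b$ and integers $m\geq0$, $w\geq1$,
\[
D_{b,m,w}(y)=\max_{0\leq a<b}\left|\frac1w\#\{n: m\leq n<m+w,\ d_n(y)=a\}-\frac1b\right|.
\]
\end{definition}

\subsection{Lemmas}

\subsubsection{On the existence of good words}

\begin{lemma}\label{lem:good}
There is an algorithm that lists a $1$-good word, a $2$-good word, and so on.
\end{lemma}

\begin{proof}
Almost every real number is continued fraction normal, and by L\'evy's theorem the denominators of its convergents satisfy $q_n^{1/n}\to\exp(\pi^2/(12\log2))<4$. Every long enough prefix of the expansion of such a number is $i$-good. The conditions involving $\mu$ are strict inequalities between computable numbers, so an $i$-good word is found by testing all words in parallel.
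\end{proof}

\subsubsection{On the digits of close numbers}

\begin{lemma}\label{lem:carry}
Suppose that the digits $d_m(y),\ldots,d_{m+w-1}(y)$ in base $b$ are not all equal, and that $|y-y'|<b^{-m-w}$. Then $d_n(y)=d_n(y')$ for all $n<m$.
\end{lemma}

\begin{proof}
We have $b^{-w}\leq\{b^my\}<1-b^{-w}$, hence $\lfloor b^my\rfloor=\lfloor b^my'\rfloor$.
\end{proof}

\subsubsection{On the discrepancy along a polynomial}

In the next lemma the number $p$ of points does not depend on the length $w$ of the window. This is what keeps our lists short.

\begin{lemma}\label{lem:average}
Let $b,K\geq2$, $m\geq0$ and $w\geq K^4$ be integers, and let $p>b^{K^4}$ be a prime. Let $\sigma\in\{-1,1\}$, let $Q$ be a real polynomial of degree at most $7$, and suppose that the real numbers $y_0,\ldots,y_{p-1}$ satisfy
\[
\left|y_j-\frac{\sigma j^8}{pb^m}-Q(j)\right|\leq\frac1{p^2b^{m+w}}.
\]
Then, with an absolute implied constant,
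\[
\frac1p\sum_{j=0}^{p-1}D_{b,m,w}(y_j)=O(1/K).
\]
\end{lemma}

\begin{proof}
For $1\leq h\leq K$ put $S_h(y)=w^{-1}\sum_{n=m}^{m+w-1}e(hb^ny)$. Then
\[
\frac1p\sum_j|S_h(y_j)|^2=\frac1{w^2}\sum_{0\leq n,n'<w}\ \frac1p\sum_j e\big(h(b^n-b^{n'})b^my_j\big).
\]
The order of $b$ modulo $p$ exceeds $K^4$. So the pairs with $b^n\equiv b^{n'}\pmod p$ contribute at most $K^{-4}+1/w\leq2K^{-4}$.

For any other pair, the phase is within $1/p$ of a real polynomial in $j$ of degree $8$ with leading coefficient $a/p$, where $a=\sigma h(b^n-b^{n'})$ is prime to $p$. Weyl's inequality~\cite[Lemma~2.4]{Vaughan} bounds the exponential sum of such a polynomial over $p$ consecutive integers by $O_\varepsilon(p^{1-1/128+\varepsilon})$, uniformly in the other coefficients. Hence the inner average is $O(p^{-1/200})$, which is $O(K^{-4})$.

By the Cauchy--Schwarz inequality the mean of $|S_h(y_j)|$ is $O(K^{-2})$. We conclude by averaging the Erd\H{o}s--Tur\'an inequality~\cite[Chapter~2, Theorem~2.5]{KN}, which gives
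\[
D_{b,m,w}(y)=O\Big(\frac1K+\sum_{h=1}^K\frac{|S_h(y)|}{h}\Big).\qedhere
\]
\end{proof}

\subsubsection{On arithmetic in base $b$}

The following is a standard use of Kronecker substitution.

\begin{lemma}\label{lem:arith}
Sums, differences, products, integer quotients and integer square roots of integers with $n$ digits in base $b$ can be computed by a Turing machine in time $b^{O(1)}M(n)$, with input and output in base $b$.
\end{lemma}

\begin{proof}
Newton's iteration reduces quotients and square roots to products in any base, at the cost of a constant factor~\cite[Sections~3.4 and~3.5]{BZ}. For products we may assume $n\geq b$. Cut the factors into blocks of $\ell=\lceil\log_bn\rceil$ digits. This writes them as values at $b^\ell$ of two polynomials, each with $O(n\log b/\log n)$ coefficients less than $n^2$. The product polynomial has coefficients less than $n^5$. We obtain it by converting the blocks to binary, evaluating both polynomials at $2^{5\lceil\log_2n\rceil}$, and performing one multiplication of integers with $O(n\log b)$ bits. We then convert each coefficient back to base $b$ and propagate the carries in one pass.

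Each conversion concerns $O(\log n)$ bits. By divide and conquer in binary arithmetic~\cite[Section~1.7]{BZ} it takes time $O(\log n\,(\log\log n)^2)$. Since $\theta>0$, all the conversions together take time $O(M(n)\log b)$.
\end{proof}

\subsubsection{On the simulation of Turing machines}

The next lemma is the speed-up of Hopcroft, Paul and Valiant~\cite{HPV}. We recall the proof for the form that we need.

\begin{lemma}\label{lem:ram}
Suppose that on input $n$ a Turing machine halts within $t(n)=O(n^2)$ steps and outputs $O(n)$ symbols. Then a random access machine produces the same output in time $O(n+t(n)/\log n)$.
\end{lemma}

\begin{proof}
Cut each tape into blocks of $\ell=\lceil c\log n\rceil$ cells and store each block in one register. The next $\ell$ steps involve only the state, the positions of the heads within their blocks, and the three blocks around each head. For a small constant $c>0$ there are $O(\sqrt n)$ such configurations, and we tabulate the effect of $\ell$ steps on all of them in time $O(n)$. After that, $\ell$ steps are simulated in constant time. Unpacking the output takes time $O(n)$.
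\end{proof}

\section{Proof of Theorems \ref{thm:linear} and \ref{thm:turing}}\label{sec:main}

We define $x$ in Section~\ref{sec:construction}, prove its normality in Section~\ref{sec:correct}, and bound the running time in Section~\ref{sec:time}.

\subsection{The construction}\label{sec:construction}

The steps are numbered $k=5,6,\ldots$. Starting from the empty word $W_5$, step $k$ defines
\[
W_{k+1}=W_k\,t_k\,V_k,
\]
where $t_k$ is a single partial quotient and $V_k$ is a prescribed word. The number $x$ is the limit of the rationals $x_k=[W_k]$. We put
\[
N_k=2^k,\qquad T_k=2^{N_k},\qquad H_k=q(W_k)^2\,T_k,
\]
and we drop the index $k$ when the step is clear.

\subsubsection{The prescribed words}

Run the algorithm of Lemma~\ref{lem:good} for $k$ machine steps. Let $U_k$ be the last word listed, or the one-letter word $1$ if there is none. Then $|U_k|\leq k$, and for every $i$ the word $U_k$ is $i$-good for all large $k$. Let $V_k$ consist of $\lfloor N/(8|U_k|)\rfloor$ copies of $U_k$. By~\eqref{eq:q},
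\begin{equation}\label{eq:V}
N/8-k\leq|V_k|\leq N/8,\qquad q(V_k)\leq8^{|V_k|}\leq T^{1/2}/8.
\end{equation}

\subsubsection{The parameters}

Run for $k$ machine steps an algorithm that lists $\omega(1),\omega(2),\ldots$. Let $\omega^*(k)$ be the last value listed, or $1$ if there is none, so that $\omega^*(k)\leq\omega(k)$. Let $r=r_k$ be the largest integer such that
\begin{equation}\label{eq:r}
2^{r^{31}}\leq\min(k,\omega^*(k)).
\end{equation}
The sequence $(r_k)$ is non-decreasing and unbounded. As long as $r<16$ we take $t_k=T$.

Suppose now that $r\geq16$. Let $p$ be the least prime greater than $2^{r^{25}}$, and put
\[
w=\lfloor N/r^3\rfloor,\qquad\delta=T^{-1/(16r)}.
\]
From~\eqref{eq:r}, $N=2^k$ and $\log_2r\leq r^2/64$ we get
\begin{equation}\label{eq:sizes}
p^{5r^5}\leq2^{6r^{30}},\qquad 5r^5p\leq k,\qquad \delta\leq k^{-20},\qquad w\geq r^{24},\qquad r^w\leq\delta^{-1/4}.
\end{equation}

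\subsubsection{The tasks and the candidates}

Fix a list $f_1,f_2,\ldots$ of all non-constant elements of $\Q(X)$, with repetitions allowed, such that coprime integer polynomials with quotient $f_i$ are computable in time polynomial in $i$. A \emph{task} of step $k$ is a triple $\tau=(i,b,m)$ such that
\begin{itemize}
\item[-] $i\leq r$, the function $f_i$ has no pole at $x_k$, and $1/r\leq|f_i'(x_k)|\leq r$;
\item[-] $2\leq b\leq r$;
\item[-] $m$ is a multiple of $w$ and $HT^{1/r}\leq b^m\leq HT^4$.
\end{itemize}
For given $i$ and $b$ there are at most $4N/w+1\leq5r^3$ values of $m$, so there are at most $5r^5$ tasks. To each task we attach the integer
\begin{equation}\label{eq:Delta}
\Delta_\tau=\left\lfloor T\left(\frac{H}{p\,b^m\,|f_i'(x_k)|}\right)^{1/8}\right\rfloor.
\end{equation}
The number inside the floor lies between $T^{1/2}(pr)^{-1/8}$ and $T^{1-1/(8r)}$. Therefore
\begin{equation}\label{eq:Deltasize}
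1/\delta\leq\Delta_\tau\leq\delta^2T.
\end{equation}

A \emph{candidate} is a vector $\mathbf j=(j_\tau)$, indexed by the tasks, with entries in $\{0,\ldots,p-1\}$. It proposes the partial quotient
\[
t(\mathbf j)=T+\sum_\tau j_\tau\Delta_\tau.
\]
By~\eqref{eq:sizes} and~\eqref{eq:Deltasize} there are at most $2^{6r^{30}}$ candidates, and
\begin{equation}\label{eq:t}
T\leq t(\mathbf j)\leq(1+\delta)T.
\end{equation}

\subsubsection{The choice of $t_k$}

For a task $\tau=(i,b,m)$ and a candidate $\mathbf j$ let
\[
D_\tau(\mathbf j)=D_{b,m,w}\big(f_i([W_k\,t(\mathbf j)\,V_k])\big),
\]
with the value $0$ if $f_i$ has a pole at that point. Let $\overline D_\tau$ be the mean of $D_\tau$ over all candidates. We take $t_k=t(\mathbf j)$ for the lexicographically first candidate such that
\begin{equation}\label{eq:choice}
D_\tau(\mathbf j)\leq5r^5\,\overline D_\tau\qquad\text{for every task }\tau.
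\end{equation}
Such a candidate exists: by Markov's inequality each task excludes a proportion strictly less than $1/(5r^5)$ of the candidates.

This completes the definition of $x$. At every step $T\leq t_k\leq2T$. So~\eqref{eq:q} and~\eqref{eq:V} give $T\leq q(W_{k+1})/q(W_k)\leq T^{3/2}$. Since $T_{k+1}=T_k^2$ and $H_5=T_5$, we obtain, using induction and~\eqref{eq:tail},
\begin{equation}\label{eq:H}
H_kT_k^3\leq H_{k+1}\leq H_kT_k^4,\qquad T_k\leq H_k\leq T_k^4,\qquad|x-x_k|\leq1/H_k.
\end{equation}

\subsection{Correctness of the construction}\label{sec:correct}

\subsubsection{Continued fraction normality of $x$ and $1/x$}

By~\eqref{eq:V}, the first $n$ partial quotients of $x$ consist of complete copies of words $U_k$ and of $O(\log n)$ further letters. Fix a word $W$. Its frequency in $U_k$ tends to $\mu(W)$. Since $|U_k|\to\infty$, only $o(n)$ occurrences of $W$ fail to lie inside one of the complete copies. Hence $x$ is continued fraction normal, and so is $1/x$.

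\subsubsection{The mean discrepancy of a task}

Fix a base $b$ and a function $f=f_i$ that has no pole at $x$ and satisfies $f'(x)\neq0$. In the rest of Section~\ref{sec:correct} the implied constants may depend on $f$ and $b$. For large $k$ the first two conditions in the definition of a task hold for $i$ and $b$.

\begin{lemma}\label{lem:main}
For all large $k$ and every task $\tau=(i,b,m)$ of step $k$,
\[
D_{b,m,w}\big(f(x_{k+1})\big)=O(1/r).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:choice} it suffices to show that $\overline D_\tau=O(r^{-6})$. Put $q=q(W_k)$, $\epsilon=(-1)^{|W_k|}$ and $\gamma=[V_k]+q'(W_k)/q$, so that $0\leq\gamma\leq2$. By~\eqref{eq:tail}, the value of $f$ at $[W_k\,t\,V_k]$ is
\[
F(t)=f\Big(x_k+\frac{\epsilon}{q^2(t+\gamma)}\Big).
\]

\emph{The eighth derivative.}
The function $f$ is holomorphic in a fixed disc around $x$, and $H=q^2T\geq T$. So for large $k$ the function $F$ is holomorphic on the complex disc $|t-T|\leq T/2$, where it satisfies
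\[
F(t)=f(x_k)+\frac{\epsilon f'(x_k)}{q^2t}+O\Big(\frac1{HT}\Big).
\]
We apply Cauchy's estimate to the error term, on circles of radius $T/4$. For real $t\in[T,(1+\delta)T]$ this gives
\[
\frac{F^{(8)}(t)}{8!}=\frac{\epsilon f'(x_k)}{q^2t^9}+O\Big(\frac1{HT^9}\Big)=\frac{\epsilon f'(x_k)}{HT^8}\big(1+O(\delta)\big).
\]
Let $\sigma$ be the sign of $\epsilon f'(x_k)$. By~\eqref{eq:Deltasize}, the floor in~\eqref{eq:Delta} causes a relative error $O(\delta)$. Hence, on the same interval,
\begin{equation}\label{eq:derivative}
\Delta_\tau^8\,\frac{F^{(8)}(t)}{8!}=\frac{\sigma}{pb^m}\big(1+O(\delta)\big).
\end{equation}

\emph{The average over one coordinate.}
Fix all the coordinates of $\mathbf j$ except $j=j_\tau$, and write $t(\mathbf j)=t^*+j\Delta_\tau$. By~\eqref{eq:t}, \eqref{eq:derivative} and Taylor's formula with Lagrange's remainder,
\[
F(t^*+j\Delta_\tau)=Q(j)+\frac{\sigma j^8}{pb^m}+O\big(\delta p^7b^{-m}\big)\qquad(0\leq j<p),
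\]
where $Q$ is a real polynomial of degree at most $7$. By~\eqref{eq:sizes} we have $\delta p^9b^w\leq\delta^{3/4}k^9\leq k^{-6}$. So for large $k$ the error is at most $p^{-2}b^{-m-w}$.

Now take $K=r^6$. Then $w\geq K^4$ and $b^{K^4}\leq2^{r^{25}}<p$. By Lemma~\ref{lem:average}, the mean of $D_\tau$ over $j$ is $O(r^{-6})$. This bound does not depend on the other coordinates, and the lemma follows.
\end{proof}

\subsubsection{Absolute normality of $f(x)$}

Keep $f=f_i$ and $b$ as above, and let $k$ be large. Consider the multiples $m$ of $w$ such that
\begin{equation}\label{eq:windows}
H_kT_k^{1/r}\leq b^m\qquad\text{and}\qquad b^{m+3w}\leq H_{k+1}.
\end{equation}
By~\eqref{eq:H}, both $(i,b,m)$ and $(i,b,m+w)$ are tasks. By Lemma~\ref{lem:main}, the digits of $f(x_{k+1})$ in the window $[m+w,m+2w)$ are not all equal. Moreover $|f(x)-f(x_{k+1})|=O(1/H_{k+1})$, which is less than $b^{-m-2w}$. Lemma~\ref{lem:carry} shows that $f(x)$ and $f(x_{k+1})$ have the same digits in $[m,m+w)$. Thus
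\[
D_{b,m,w}\big(f(x)\big)=O(1/r_k).
\]

The interval $[\log_bH_k,\log_bH_{k+1})$ has length $O(2^k)$. The windows $[m,m+w)$ given by~\eqref{eq:windows} are disjoint, lie in this interval and cover all but $O(2^k/r_k)$ of its positions. Each of them has length $O(2^k/r_k)$. Hence, for $n$ in this interval, the number of occurrences of any given digit among the first $n$ digits of $f(x)$ is
\[
\frac nb+O\Big(\sum_{l=5}^{k}\frac{2^l}{1+r_l}\Big)=\frac nb+o(2^k).
\]
Since $n\geq\log_bT_k=2^k/\log_2b$, the number $f(x)$ is simply normal to base $b$. This holds for every $b$, so $f(x)$ is absolutely normal.

If $x$ were algebraic, we could take its minimal polynomial for $f$, and $0$ would be absolutely normal. So $x$ is transcendental. It follows that every non-constant $f\in\Q(X)$ has no pole at $x$ and satisfies $f'(x)\neq0$. This proves (ii).

\subsection{The running time}\label{sec:time}

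\subsubsection{Recomputing the past in a given base}

After step $k$ we keep a \emph{record}, consisting of $U_k$, the numbers $r,p,w$, the tasks and the chosen candidate. It has $k^{O(1)}$ bits.

Suppose that the matrix of $W_l$ is known in base $b$. From it and the record of step $l$ we compute, entirely in base $b$, the numbers $T_l$, $H_l$, $\Delta_\tau$, $t_l$ and the matrices of $V_l$ and $W_{l+1}$. Rationals are kept as unreduced pairs of integers. The root in~\eqref{eq:Delta} takes one integer division and three integer square roots. Powers of integers, and the power of the matrix of $U_l$, are obtained by repeated squaring. As the lengths grow geometrically, a power costs as much as a bounded number of multiplications of the final length.

Altogether we perform $r_l^{O(1)}$ such operations on integers with $r_l^{O(1)}2^l$ digits. We apply Lemma~\ref{lem:arith} and sum over $l<k$. Thus, from the records alone,
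\begin{equation}\label{eq:replay}
\text{the matrix of $W_k$ is computed in base $b$ in time }(br_k)^{O(1)}M(2^k).
\end{equation}

\subsubsection{The cost of one step}

At step $k$, the word $U_k$ and the numbers $r,p,w$ are found in time $k^{O(1)}$. By~\eqref{eq:H} every task has $m\leq8N$. So the tasks are found by testing $O(r^5)$ triples, in time $r^{O(1)}M(N)$; the condition with $T^{1/r}$ is tested after raising it to the power~$r$.

Let $\tau=(i,b,m)$ be a task and $\mathbf j$ a candidate. As in~\eqref{eq:replay}, we compute in base $b$ a numerator and a denominator of $f_i([W_k\,t(\mathbf j)\,V_k])$. One division gives its first $m+w$ digits. By counting them we obtain the integer $bwD_\tau(\mathbf j)$. This takes time $r^{O(1)}M(N)$.

Once all these integers are known, the candidate in~\eqref{eq:choice} is found in time $k^{O(1)}$. By~\eqref{eq:r}, the total time for step $k$ is
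\[
2^{6r^{30}}r^{O(1)}M(N)=O\big(2^{r^{31}}M(N)\big)=O\big(\omega(k)M(2^k)\big).
\]
The same bound holds for all the steps up to $k$ together.

\subsubsection{The partial quotients and the digits}

By~\eqref{eq:V}, the first $n+1$ partial quotients of $x$ are known after a step $k=\log_2n+O(1)$. By~\eqref{eq:q} and~\eqref{eq:H} they have $O(n)$ bits in total. Since $\omega(k)\leq\omega(n)$ for large $n$, they are obtained in time $O(M(n)\omega(n))$.

Now fix $f$ and $b$, and let $k$ be least with $2^k\geq3n\lceil\log_2b\rceil$. By~\eqref{eq:H}, $|f(x)-f(x_k)|<b^{-2n}$ for large $n$. By normality, for large $n$ the digits of $f(x)$ in $[n,2n)$ are not all equal. So by Lemma~\ref{lem:carry} the first $n$ digits of $f(x)$ are those of $f(x_k)$. We obtain these from~\eqref{eq:replay}, an evaluation of $f$ and one division, again in time $O(M(n)\omega(n))$. The finitely many small values of $n$ are covered by one large value. This proves Theorem~\ref{thm:turing}.

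Finally, take $\theta=1-2^{-182}$, which is allowed by~\cite{OpenAI}, and a function $\omega$ of order $\log\log n$. Then $M(n)\omega(n)=O(n\log n)$, and Lemma~\ref{lem:ram} gives time $O(n)$ on a random access machine. This proves Theorem~\ref{thm:linear}.\qed

\begin{remark}
Suppose that a table look-up and an arithmetic operation on integers of any size each count as one operation. Then step $k$ takes $k^{O(1)}$ operations, apart from writing $V_k$ and counting digits. We can count digits in blocks of length $\lfloor\frac12\log_bN\rfloor$ with the help of a table, which takes $r^{O(1)}N/k$ operations for each task and candidate. By~\eqref{eq:r} the total is $O(N)$. So $n$ partial quotients cost $O(n)$ operations, and no fast multiplication is involved.
\end{remark}

\section{Proof of Theorem \ref{thm:product}}

We treat $\xi_b$, $1/\xi_b$ and $1/\eta_b$ together. They are the products $\zeta=\prod_{k\geq1}R(b^{-n_k})$ for
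\[
R(z)=\frac{1+z}{1-z},\qquad R(z)=\frac{1-z}{1+z},\qquad R(z)=\frac1{1+z},
\]
respectively. In the first case we assume $b\geq4$. Fix one of the three cases and a Laurent polynomial
\[
P(X)=\sum_{i=-s}^dc_iX^i,\qquad c_i\in\Z,\quad c_d\neq0,\quad1\leq d\leq s.
\]
Our aim is to prove that
\begin{equation}\label{eq:weyl}
\sum_{0\leq n<N}e\big(b^nP(\zeta)\big)=o(N)\qquad(N\to\infty).
\end{equation}
In this section the implied constants may depend on $b$ and $P$.

\subsection{The partial products}

Put
\[
\zeta_k=\prod_{j\leq k}R(b^{-n_j}),\qquad L_k=2n_1\cdots n_k,\qquad B_k=n_{k+1}.
\]
The numbers $n_j$ are odd and pairwise coprime. Their definition gives $B_{k+1}+1=(k+3)B_k(B_k+1)$ and
\begin{equation}\label{eq:B}
B_k\equiv-1\pmod{(k+2)!},\qquad L_k=o(B_k),\qquad B_k^2\leq B_{k+1}\leq B_k^3.
\end{equation}

The monic polynomials $(X^{n_j}-1)/(X-1)$, for $j\leq k$, are pairwise coprime, so their product divides $X^{n_1\cdots n_k}-1$ in $\Z[X]$. Taking $X=b^2$, we see that $\prod_{j\leq k}(b^{2n_j}-1)$ divides $(b^2-1)^k(b^{L_k}-1)$. Since $n_1+\cdots+n_k\leq L_k$, it follows that
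\begin{equation}\label{eq:denominator}
b^{sL_k}(b^2-1)^{sk}(b^{L_k}-1)^s\,\zeta_k^i\in\Z\qquad(|i|\leq s).
\end{equation}

Next we fix a prime $p$ dividing $b^2-1$ such that
\begin{equation}\label{eq:valuation}
v_p(\zeta_k)\leq-k\qquad\text{for all }k.
\end{equation}
In the first case $b-1$ does not divide $b+1$, and we choose $p$ with $v_p(b-1)>v_p(b+1)$. For odd $n$ we have $(b^n+1)/(b+1)\equiv1\pmod{b-1}$, so $v_p(b^n+1)=v_p(b+1)<v_p(b^n-1)$. In the second case we choose $p$ with $v_p(b+1)>v_p(b-1)$ and use $(b^n-1)/(b-1)\equiv1\pmod{b+1}$ in the same way. In the third case any prime factor of $b+1$ will do.

We also recall that for every prime $\ell$ dividing $b^2-1$ and every $m\in\N$,
\begin{equation}\label{eq:lifting}
v_\ell(b^{2m}-1)=v_\ell(b^2-1)+v_\ell(m).
\end{equation}
This includes $\ell=2$, because in that case $8$ divides $b^2-1$.

\subsection{Two lemmas}

The first lemma gives cancellation in windows of length $B_k$.

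\begin{lemma}\label{lem:rational}
Let $c,\nu\geq0$ be fixed integers. Let $(\alpha_k)$ be a sequence of rationals such that
\[
(b^2-1)^{ck}(b^{L_k}-1)^\nu\alpha_k\in\Z\qquad\text{and}\qquad v_p(\alpha_k)\to-\infty.
\]
Then, for any integers $0\leq J_k\leq B_k$,
\[
\sum_{0\leq t<J_k}e(b^t\alpha_k)=o(B_k).
\]
\end{lemma}

\begin{proof}
We use induction on $\nu$. Let $\nu=0$. Write $\alpha_k=a/q$ in lowest terms and $q=p^gq_0$ with $p\nmid q_0$. Then $q$ divides $(b^2-1)^{ck}$, so $q=o(B_k)$. For large $k$ we have $g>v_p(b^2-1)$, and we put
\[
\lambda=2q_0\,p^{\,g-1-v_p(b^2-1)}.
\]
By~\eqref{eq:lifting}, $b^\lambda=1+uq/p$ with an integer $u$ prime to $p$. As $g\geq2$, we have $b^{j\lambda}\equiv1+juq/p\pmod q$. Therefore
\[
\sum_{j=0}^{p-1}e(b^{t+j\lambda}\alpha_k)=e(b^t\alpha_k)\sum_{j=0}^{p-1}e(jaub^t/p)=0.
\]
So the sum over any $p\lambda$ consecutive values of $t$ vanishes, and $p\lambda\leq2q=o(B_k)$.

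Now let $\nu\geq1$. For fixed $h\in\N$ the valuation $v_p(b^{hL_k}-1)$ is bounded, by~\eqref{eq:lifting} and because $p$ divides at most one $n_j$. Thus the sequence $(b^{hL_k}-1)\alpha_k$ satisfies the hypotheses with $\nu-1$ in place of $\nu$.

We apply van der Corput's method. Fix $K\in\N$. Replacing $e(b^t\alpha_k)$ by $K^{-1}\sum_{h=0}^{K-1}e(b^{t+hL_k}\alpha_k)$ changes the sum by $O(KL_k)$. The Cauchy--Schwarz inequality then gives
\[
\Big|\frac1{B_k}\sum_{t<J_k}e(b^t\alpha_k)\Big|^2\leq\frac1K+\max_{1\leq h\leq K}\Big|\frac1{B_k}\sum_{t<J_k}e\big(b^t(b^{hL_k}-1)\alpha_k\big)\Big|+O\Big(\frac{KL_k}{B_k}\Big).
\]
The last two terms tend to $0$, by the induction hypothesis and~\eqref{eq:B}. Since $K$ is arbitrary, the lemma follows.
\end{proof}

The second lemma will show that the powers of $p$ in~\eqref{eq:valuation} survive in most windows. Write $R(z)^i=\sum_{j\geq0}\rho_{i,j}z^j$. For $|i|\leq s$ the coefficients are integers, $\rho_{i,0}=1$ and $\rho_{i,j}=O((j+1)^s)$. Put
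\[
u_m=\sum_{j=0}^m\rho_{d,j}b^j,\qquad Z_g=\{m\geq0: p^g\text{ divides }u_m\}.
\]

\begin{lemma}\label{lem:rare}
For every $\varepsilon>0$ there is $g\in\N$ such that $\#(Z_g\cap[0,A))\leq\varepsilon A$ for all $A\in\N$.
\end{lemma}

\begin{proof}
The function $R^d$ is bounded at infinity and has a single pole, at a point $\sigma\in\{-1,1\}$. Hence there is a non-zero $Q\in\Q[X]$ with $\rho_{d,j}=\sigma^jQ(j)$ for $j\geq1$. For $h\in\N$,
\[
u_{m+h}-u_m=(\sigma b)^mQ_h(m),\qquad\text{where}\quad Q_h(X)=\sum_{j=1}^h(\sigma b)^jQ(X+j).
\]
The polynomial $Q_h$ is non-zero because $\sum_{j=1}^h(\sigma b)^j\neq0$. The density of the integers $m$ with $v_p(Q_h(m))\geq g$ is the Haar measure of the corresponding subset of $\Z_p$. As $g\to\infty$ these subsets decrease to the finite set of zeros of $Q_h$, so the density tends to $0$.

Fix $K\in\N$. If $m\in Z_g$, then either $v_p(Q_h(m))\geq g$ for some $h\leq K$, or none of $m+1,\ldots,m+K$ lies in $Z_g$. The elements of the second kind have upper density at most $1/K$. Thus the upper density of $Z_g$ tends to $0$ as $g\to\infty$.

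So there are $g_0$ and $A_0$ such that the required inequality holds for $g=g_0$ and all $A\geq A_0$. Finally, $u_m\equiv1\pmod b$, so no $u_m$ is zero. For large $g$ the set $Z_g$ is therefore a subset of $Z_{g_0}$ with no element below $A_0$.
\end{proof}

\subsection{The products are normal}

Let $\varepsilon>0$ and take $g$ from Lemma~\ref{lem:rare}. For large $N$ let $k$ be such that $B_k\leq N<B_{k+1}$, and write $B=B_k$. We cut $[0,N)$ into the windows $[mB,(m+1)B)$ with $0\leq m<A=\lceil N/B\rceil$. The last window may be incomplete.

\subsubsection{A rational number for each window}

Define
\[
S_{i,m}=\sum_{j=0}^m\rho_{i,j}\,b^{(m-j)B}\in\Z,\qquad\alpha_{k,m}=\sum_{i=-s}^dc_i\,\zeta_k^i\,S_{i,m}.
\]
We have $\zeta=\zeta_kR(b^{-B})+O(b^{-B_{k+1}})$, and the numbers $\zeta_k$ are bounded away from $0$ and~$\infty$. We expand each power $R(b^{-B})^i$ and truncate it after the term $j=m$. For $n=mB+t<N$ with $0\leq t<B$ this gives
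\[
b^nP(\zeta)=b^t\alpha_{k,m}+O\big((m+1)^sb^{t-B}\big)+O\big(b^{n-N}\big).
\]
By~\eqref{eq:B}, $m<B^3$. So replacing $e(b^nP(\zeta))$ by $e(b^t\alpha_{k,m})$ changes the sum over each window by $O(\log B)$.

\subsubsection{Its valuation}

By~\eqref{eq:B}, $b^{B+1}\equiv1\pmod{p^g}$ for large $k$. Then $b^mS_{d,m}\equiv u_m\pmod{p^g}$ for every $m$. Let $m\notin Z_g$, so that $v_p(S_{d,m})<g$. Put $E=-v_p(\zeta_k)$, which is at least $k$ by~\eqref{eq:valuation}. The term $i=d$ of $\alpha_{k,m}$ has valuation less than $-dE+v_p(c_d)+g$. All the other terms have valuation at least $-(d-1)E$. Hence, for large $k$,
\begin{equation}\label{eq:alpha}
v_p(\alpha_{k,m})\leq-k+v_p(c_d)+g\qquad\text{for all }m\notin Z_g.
\end{equation}

\subsubsection{The sum over all windows}

In a window with $m\notin Z_g$ we discard the first $sL_k=o(B)$ positions. By~\eqref{eq:denominator} and~\eqref{eq:alpha}, Lemma~\ref{lem:rational} applies to $b^{sL_k}\alpha_{k,m}$ with $c=\nu=s$. So the sum over the window is $o(B)$. This is uniform in $m\notin Z_g$ and in the length of the window, because the lemma can be applied to the worst choice for each $k$.

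By Lemma~\ref{lem:rare} there are at most $\varepsilon A$ other windows. Since $AB\leq2N$,
\[
\Big|\sum_{0\leq n<N}e\big(b^nP(\zeta)\big)\Big|\leq\varepsilon AB+A\cdot o(B)\leq2\varepsilon N+o(N).
\]
This proves~\eqref{eq:weyl}. Applying it to $hP$ for every $h\in\N$, we see from Weyl's criterion that $P(\zeta)$ is normal to base $b$. By Wall's theorem we may allow rational coefficients in $P$.

A non-constant Laurent polynomial contains a positive power of $X$ or a positive power of $1/X$. So the cases $\zeta=\xi_b$ and $\zeta=1/\xi_b$ prove part (i). The third case shows that $1/\eta_b$ is normal to base $b$.

\subsection{The digits of $\eta_b$}

Since $n_{k+1}>n_1+\cdots+n_k$, distinct finite subsets of $\{n_1,n_2,\ldots\}$ have distinct sums, and $\eta_b$ is the sum of $b^{-m}$ over all these sums $m$. Let $n\geq5$ and $n_k\leq n<n_{k+1}$. At most $2^k$ of the first $n$ digits of $\eta_b$ are non-zero. By~\eqref{eq:B} we have $n_k\geq5^{2^{k-2}}$, so $2^k\leq4\log_5n$. This proves part (ii), and with it Theorem~\ref{thm:product}.\qed

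\begin{thebibliography}{99}

\bibitem{BC} D. H. Bailey and R. E. Crandall, \emph{Random generators and normal numbers}, Experiment. Math. \textbf{11} (2002), 527--546.

\bibitem{BHS} V. Becher, P. A. Heiber and T. A. Slaman, \emph{A polynomial-time algorithm for computing absolutely normal numbers}, Inform. and Comput. \textbf{232} (2013), 1--9.

\bibitem{BM} V. Becher and M. G. Madritsch, \emph{On a question of Mend\`es France on normal numbers}, Acta Arith. \textbf{203} (2022), 271--288.

\bibitem{BY} V. Becher and S. A. Yuhjtman, \emph{On absolutely normal and continued fraction normal numbers}, Int. Math. Res. Not. (2019), no.~19, 6136--6161.

\bibitem{BD} V. Bergelson and T. Downarowicz, \emph{On preservation of normality and determinism under arithmetic operations}, arXiv:2506.12929.

\bibitem{BZ} R. P. Brent and P. Zimmermann, \emph{Modern computer arithmetic}, Cambridge University Press, 2010.

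\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{DK} K. Dajani and C. Kraaikamp, \emph{Ergodic theory of numbers}, Carus Mathematical Monographs 29, Mathematical Association of America, 2002.

\bibitem{HH} D. Harvey and J. van der Hoeven, \emph{Integer multiplication in time $O(n\log n)$}, Ann. of Math. \textbf{193} (2021), 563--617.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{HPV} J. Hopcroft, W. Paul and L. Valiant, \emph{On time versus space and related problems}, 16th Annual Symposium on Foundations of Computer Science, IEEE, 1975, 57--64.

\bibitem{KS} H. Kano and I. Shiokawa, \emph{Rings of normal and nonnormal numbers}, Israel J. Math. \textbf{84} (1993), 403--416.

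\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem{Levin} M. B. Levin, \emph{Absolutely normal numbers}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1979), no.~1, 31--37.

\bibitem{LM} J. H. Lutz and E. Mayordomo, \emph{Computing absolutely normal numbers in nearly linear time}, Inform. and Comput. \textbf{281} (2021), 104746.

\bibitem{Manai} C. Manai, \emph{Transcendence meets normality: construction of transcendentally normal numbers}, arXiv:2508.09319.

\bibitem{OpenAI} OpenAI, \emph{Integer multiplication below $n\log n$}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Rivoal} T. Rivoal, \emph{On the bits counting function of real numbers}, J. Aust. Math. Soc. \textbf{85} (2008), 95--111.

\bibitem{Scheerer} A.-M. Scheerer, \emph{On the continued fraction expansion of absolutely normal numbers}, arXiv:1701.07979.

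\bibitem{Schmidt} W. M. Schmidt, \emph{\"Uber die Normalit\"at von Zahlen zu verschiedenen Basen}, Acta Arith. \textbf{7} (1961/62), 299--309.

\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\bibitem{Wagner} G. Wagner, \emph{On rings of numbers which are normal to one base but non-normal to another}, J. Number Theory \textbf{54} (1995), 211--231.

\end{thebibliography}

\end{document}
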